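\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lspan}{span}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Diagonals of operators with finite spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bownik and Jasper determined which sequences are diagonals of self-adjoint operators with a given finite spectrum. We derive their theorem directly from the Schur-Horn theorem for finite matrices, by writing down the required operators in terms of finite blocks. Kadison's theorem on projections is not assumed, and is obtained as a special case.
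\end{abstract}

\maketitle

\section{Introduction}

A sequence $\{d_i\}_{i\in I}$ is a \emph{diagonal} of an operator $E$ on a real or complex Hilbert space if $d_i=\langle Ee_i,e_i\rangle$ for some orthonormal basis $\{e_i\}_{i\in I}$. In finite dimensions the diagonals of self-adjoint operators are described by the theorem of Schur \cite{schur} and Horn \cite{horn}; see also \cite[Section 9.B]{moa}.

\begin{thm}[Schur-Horn]\label{horn}
Let $\lambda_1\ge\dots\ge\lambda_N$ and $x_1\ge\dots\ge x_N$. A real symmetric matrix with eigenvalues $\lambda_1,\dots,\lambda_N$ and diagonal entries $x_1,\dots,x_N$ exists precisely when
\[
x_1+\dots+x_l\le\lambda_1+\dots+\lambda_l\qquad\text{for } l=1,\dots,N,
\]
with equality for $l=N$.
\end{thm}

In infinite dimensions, Kadison \cite{k1,k2} described the diagonals of projections and found that they are subject to an integrality condition. This condition was later explained as a Fredholm index by Arveson \cite{a} and as an essential codimension by Kaftal and Loreaux \cite{kl}. New constructions of projections with a given diagonal are due to Argerami \cite{ar} and to Bownik and Jasper \cite{bjc}. Jasper \cite{jj} treated three point spectra, and Bownik and Jasper treated all finite spectra, both with \cite{bjm} and without \cite{bj} prescribed multiplicities. For more general operators see M\"uller and Tomilov \cite{mt}, the later work \cite{bj2}, and the survey \cite{lw}.

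The subject of this paper is the main theorem of \cite{bj}. We also allow $n=0$, which is the case of two point spectrum.

\begin{thm}[Bownik-Jasper]\label{main}
Let $0=A_0<A_1<\dots<A_{n+1}=B$, where $n\ge0$. Suppose that $d_i\in[0,B]$ for $i\in I$ and that $\sum d_i=\sum(B-d_i)=\infty$. For $0<\alpha<B$ put
\[
C(\alpha)=\sum_{d_i<\alpha}d_i,\qquad D(\alpha)=\sum_{d_i\ge\alpha}(B-d_i).
\]
Then $\{d_i\}_{i\in I}$ is a diagonal of some self-adjoint operator with spectrum $\{A_0,\dots,A_{n+1}\}$ exactly when one of the following holds:
\begin{enumerate}
\item[(i)] $C(B/2)+D(B/2)=\infty$;
\item[(ii)] $C(B/2)+D(B/2)<\infty$, and for some positive integers $N_1,\dots,N_n$ and some $k\in\Z$ we have
\begin{equation}\label{trace}
C(B/2)-D(B/2)=\sum_{j=1}^nA_jN_j+kB
\end{equation}
and, for $r=1,\dots,n$,
\begin{equation}\label{maj}
(B-A_r)C(A_r)+A_rD(A_r)\ge(B-A_r)\sum_{j=1}^rA_jN_j+A_r\sum_{j=r+1}^n(B-A_j)N_j.
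\end{equation}
\end{enumerate}
\end{thm}

The proof in \cite{bj} imports four substantial results. Necessity uses Kadison's theorem. The sufficiency of (i) is \cite[Corollary 4.5]{jj}, which rests on Kadison's theorem and on a lemma from \cite{bjf} for moving diagonal entries. For the sufficiency of (ii), the diagonal is arranged monotonically along $\Z$, in four cases according to its limit points. Then \cite[Theorem 5.2]{bjm} converts (ii) into a second notion of majorization, and \cite[Theorem 5.3]{bjm} supplies the operator.

Our proof uses none of these results, and quotes only Theorem \ref{horn}. Necessity follows from Jensen's inequality and an estimate for finite corners of a projection. Under (i) we cut the diagonal into finite blocks, realize each block by a matrix with two spare eigenvalues, and join the spare eigenvalues of neighboring blocks into $2\times2$ projections. Under (ii) we replace the entries near $0$ by a single entry, do the same near $B$, and realize the resulting finite sequence by one matrix. Neither construction involves a rearrangement of the infinite sequence or a sequence of approximating operators.

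Several ingredients have precedents. Testing majorization on convex functions goes back to Schur \cite{schur} and to Hardy, Littlewood, and P\'olya; see \cite{moa}. Kadison \cite{k2} also obtains his integer by showing that a number is arbitrarily close to $\Z$. Passing a fractional remainder from one finite block to the next is familiar from the constructions of projections in \cite{ar,bjc} and from spectral tetris \cite{cfmwz}. The vector with coordinates $\sqrt{d_i}$, which we use for the tails, is the standard solution of the rank one problem \cite[Section 2]{bjc}. The contribution here is the pair of constructions in Section \ref{suff}, which reduce the whole existence problem to a single lemma about finite matrices.

\section{Necessity of the trace and majorization conditions}\label{nec}

Dividing all data by $B$, we assume from now on that $B=1$. We write $\equiv$ for congruence modulo $1$. For $\alpha,x\in[0,1]$ let
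\[
g_\alpha(x)=\min\{(1-\alpha)x,\ \alpha(1-x)\}=
\begin{cases}(1-\alpha)x & x\le\alpha,\\ \alpha(1-x) & x\ge\alpha.\end{cases}
\]
The function $g_\alpha$ is concave, vanishes at $0$ and $1$, and satisfies
\begin{equation}\label{bounds}
\alpha(1-\alpha)\,x(1-x)\le g_\alpha(x)\le\min\{\alpha(1-\alpha),\ x(1-x)\}.
\end{equation}
For $0<\alpha<1$ we have
\begin{equation}\label{green}
\sum_{i\in I}g_\alpha(d_i)=(1-\alpha)C(\alpha)+\alpha D(\alpha).
\end{equation}
Hence, for every such $\alpha$, the sum $C(\alpha)+D(\alpha)$ is finite if and only if $\sum d_i(1-d_i)$ is finite. In particular, condition (i) says that $\sum d_i(1-d_i)=\infty$. By \eqref{green}, condition (ii) takes the following form, for which we keep the name used in \cite{bj}.

\begin{defn}\label{im}
The sequence $\{d_i\}_{i\in I}$ satisfies \emph{interior majorization} with multiplicities $N_1,\dots,N_n\in\N=\{1,2,\dots\}$ if $\sum d_i(1-d_i)<\infty$ and
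\begin{align}
\label{trace1} C(1/2)-D(1/2)&\equiv\sum_{j=1}^nN_jA_j,\\
\label{maj1} \sum_{i\in I}g_{A_r}(d_i)&\ge\sum_{j=1}^nN_j\,g_{A_r}(A_j)\qquad\text{for }r=1,\dots,n.
\end{align}
\end{defn}

The congruence \eqref{trace1} will come from the next lemma.

\begin{lem}\label{corner}
If $\{p_i\}_{i\in I}$ is a diagonal of an orthogonal projection $P$, then for every finite set $F\subset I$,
\[
\dist\bigg(\sum_{i\in F}p_i,\ \Z\bigg)\le2\sum_{k\notin F}p_k(1-p_k).
\]
\end{lem}

\begin{proof}
Let $(P_{ik})$ be the matrix of $P$ in the given basis, and let $M=(P_{ik})_{i,k\in F}$. Since $P=P^*=P^2$, row $i$ and column $i$ of $P$ both have squared norm $p_i$. Therefore
\[
\tr(M-M^2)=\sum_{i\in F}\sum_{k\notin F}|P_{ik}|^2\le\sum_{k\notin F}\sum_{i\ne k}|P_{ik}|^2=\sum_{k\notin F}p_k(1-p_k).
\]
Each eigenvalue $\mu$ of $M$ lies in $[0,1]$, so $\dist(\mu,\Z)\le2\mu(1-\mu)$. Adding over the eigenvalues gives $\dist(\tr M,\Z)\le2\tr(M-M^2)$.
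\end{proof}

\begin{thm}\label{necthm}
Let $\{d_i\}_{i\in I}$ be a diagonal of a self-adjoint operator $E$ with $\sigma(E)=\{A_0,\dots,A_{n+1}\}$. If $\sum d_i(1-d_i)<\infty$, then $\{d_i\}$ satisfies interior majorization with multiplicities $N_j=\dim\ker(E-A_j)$, $j=1,\dots,n$.
\end{thm}

\begin{proof}
Let $\{p_i^{(j)}\}_{i\in I}$ be the diagonal of the projection onto $\ker(E-A_j)$, so that $\sum_ip_i^{(j)}=N_j\ge1$ for $j=1,\dots,n$. Each $d_i=\sum_{j=0}^{n+1}p_i^{(j)}A_j$ is a convex combination of the $A_j$. By concavity,
\[
g_\alpha(d_i)\ge\sum_{j=1}^np_i^{(j)}g_\alpha(A_j).
\]
Taking $\alpha=A_r$ and summing over $i$ gives \eqref{maj1}. The left side of \eqref{maj1} is finite by \eqref{bounds}, and each $g_{A_r}(A_j)$ is positive, so $N_1,\dots,N_n$ are finite.

Put $p_i=p_i^{(n+1)}$. The numbers $d_i-p_i=\sum_{j=1}^np_i^{(j)}A_j$ are nonnegative and have the finite sum $\sum_{j=1}^nN_jA_j$. Since $p_i(1-p_i)\le d_i(1-d_i)+(d_i-p_i)$, it follows that $\sum p_i(1-p_i)<\infty$. For finite $F\subset I$ we have
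\[
\sum_{i\in F,\ d_i<1/2}d_i\ -\sum_{i\in F,\ d_i\ge1/2}(1-d_i)\ -\ \sum_{i\in F}(d_i-p_i)\ \equiv\ \sum_{i\in F}p_i.
\]
As $F$ increases to $I$, the left side tends to $C(1/2)-D(1/2)-\sum_{j=1}^nN_jA_j$. By Lemma \ref{corner}, the distance from the right side to $\Z$ tends to $0$. This proves \eqref{trace1}.
\end{proof}

\section{Sufficiency of the trace and majorization conditions}\label{suff}

Both constructions use Theorem \ref{horn} in the following form.

\begin{lem}\label{finite}
Let $x_1,\dots,x_N$ and $a_1,\dots,a_m$ be numbers in $[0,1]$, where $m\ge0$, such that $\sum x_i\equiv\sum a_j$. Assume that
\begin{gather}
\label{room} \sum_{i=1}^Nx_i\ge m,\qquad\sum_{i=1}^N(1-x_i)\ge m,\\
\label{fmaj} \sum_{i=1}^Ng_\alpha(x_i)\ge\sum_{j=1}^mg_\alpha(a_j)\qquad\text{for }\alpha\in\{a_1,\dots,a_m\}.
\end{gather}
Then there is a real symmetric matrix with diagonal $x_1,\dots,x_N$ whose eigenvalue list consists of $a_1,\dots,a_m$ together with some zeros and ones. Moreover, \eqref{room} and \eqref{fmaj} hold whenever $\sum x_i(1-x_i)\ge m$.
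\end{lem}

\begin{proof}
The integers $q=\sum x_i-\sum a_j$ and $z=\sum(1-x_i)-\sum(1-a_j)$ are nonnegative by \eqref{room}, and $m+q+z=N$. Let $\lambda_1\ge\dots\ge\lambda_N$ consist of the $a_j$, $q$ ones, and $z$ zeros, so that $\sum\lambda_i=\sum x_i$. We may assume that $x_1\ge\dots\ge x_N$.

Fix $l$ and put $\alpha=\lambda_l$. Then $\sum g_\alpha(x_i)\ge\sum g_\alpha(\lambda_i)$: this is \eqref{fmaj} if $0<\alpha<1$, and otherwise $g_\alpha=0$. Since $g_\alpha(x)=(1-\alpha)x-(x-\alpha)_+$, this gives the middle inequality in
\[
\sum_{i=1}^l(x_i-\alpha)\le\sum_{i=1}^N(x_i-\alpha)_+\le\sum_{i=1}^N(\lambda_i-\alpha)_+=\sum_{i=1}^l(\lambda_i-\alpha).
\]
Thus Theorem \ref{horn} provides the matrix. Finally, if $\sum x_i(1-x_i)\ge m$, then \eqref{room} is clear, and \eqref{bounds} gives $\sum g_\alpha(x_i)\ge m\alpha(1-\alpha)\ge\sum g_\alpha(a_j)$.
\end{proof}

Below, $\{e_i\}_{i\in I}$ is the standard basis of $\ell^2(I)$, over $\R$ or $\C$. We begin with condition (i).

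\begin{thm}\label{div}
If $\{d_i\}_{i\in I}$ is a sequence in $[0,1]$ with $\sum d_i(1-d_i)=\infty$, then it is a diagonal of a self-adjoint operator $E$ with $\sigma(E)=\{A_0,\dots,A_{n+1}\}$.
\end{thm}

\begin{proof}
Let $I$ be countable; Remark \ref{unc} covers larger index sets. Partition $I$ into finite sets $F_1,F_2,\dots$ with $\sum_{i\in F_k}d_i(1-d_i)\ge n+2$. Starting from $t_0=0$, choose $t_k\in[0,1)$ successively so that
\[
\sum_{i\in F_k}d_i\equiv(1-t_{k-1})+t_k+A_1+\dots+A_n.
\]
By Lemma \ref{finite} there is a self-adjoint operator $M_k$ on $\ell^2(F_k)$ with diagonal $\{d_i\}_{i\in F_k}$ and eigenvalues $1-t_{k-1},t_k,A_1,\dots,A_n$, together with some zeros and ones. Fix an orthonormal eigenbasis of each $M_k$, and let $u_k$ and $v_k$ be its members corresponding to the first two of these eigenvalues. The union of these bases is an orthonormal basis of $\ell^2(I)$.

Let $c_k=\sqrt{t_k(1-t_k)}$. Define a bounded self-adjoint operator $R$ by $Rv_k=c_ku_{k+1}$ and $Ru_{k+1}=c_kv_k$ for $k\ge1$, and by $R=0$ on the other vectors of this basis. Set
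\[
E=R+\bigoplus_{k\ge1}M_k.
\]
Since $R$ maps each $\ell^2(F_k)$ into its orthogonal complement, $\langle Ee_i,e_i\rangle=d_i$ for all $i$. Each plane $\lspan\{v_k,u_{k+1}\}$ is invariant under $E$, which acts there by the matrix
\[
\begin{bmatrix}t_k&c_k\\c_k&1-t_k\end{bmatrix}
\]
with eigenvalues $0$ and $1$. Every other vector of the basis, including $u_1$, is an eigenvector of $E$ with eigenvalue in $\{0,A_1,\dots,A_n,1\}$, and each of $A_1,\dots,A_n$ occurs. Hence $\sigma(E)=\{A_0,\dots,A_{n+1}\}$.
\end{proof}

It remains to treat condition (ii).

\begin{thm}\label{conv}
Let $\{d_i\}_{i\in I}$ be a sequence in $[0,1]$ with $\sum d_i=\sum(1-d_i)=\infty$ that satisfies interior majorization with multiplicities $N_1,\dots,N_n$. Then it is a diagonal of a self-adjoint operator $E$ with $\sigma(E)=\{A_0,\dots,A_{n+1}\}$ and $\dim\ker(E-A_j)=N_j$ for $j=1,\dots,n$.
\end{thm}

\begin{proof}
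Let $a_1,\dots,a_m$ list $A_1,\dots,A_n$, with $A_j$ repeated $N_j$ times. For a finite set $F\subset I$ put
\[
I_0=\{i\notin F:d_i<1/2\},\quad I_1=\{i\notin F:d_i\ge1/2\},\quad s=\sum_{i\in I_0}d_i,\quad t=\sum_{i\in I_1}(1-d_i).
\]
Since $C(1/2)$ and $D(1/2)$ are finite while $\sum d_i=\sum(1-d_i)=\infty$, both $I_0$ and $I_1$ are infinite, and we can take $F$ so large that
\[
s\le A_1,\qquad 1-t\ge A_n,\qquad\sum_{i\in F}d_i\ge m,\qquad\sum_{i\in F}(1-d_i)\ge m.
\]

Consider the finite sequence $x=(\{d_i\}_{i\in F},\,s,\,1-t)$. It satisfies \eqref{room}, and its sum is congruent to $C(1/2)-D(1/2)$, hence to $\sum a_j$ by \eqref{trace1}. If $\alpha\in\{A_1,\dots,A_n\}$, then $d_i\le s\le\alpha$ for $i\in I_0$ and $d_i\ge1-t\ge\alpha$ for $i\in I_1$, so
\[
g_\alpha(s)=(1-\alpha)s=\sum_{i\in I_0}g_\alpha(d_i),\qquad g_\alpha(1-t)=\alpha t=\sum_{i\in I_1}g_\alpha(d_i).
\]
Thus \eqref{maj1} is exactly \eqref{fmaj} for $x$. Let $M$ be the matrix with diagonal $x$ given by Lemma \ref{finite}.

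Choose unit vectors $u\in\ell^2(I_0)$ and $v\in\ell^2(I_1)$ such that
\[
s\,|\langle e_i,u\rangle|^2=d_i\quad(i\in I_0),\qquad t\,|\langle e_i,v\rangle|^2=1-d_i\quad(i\in I_1).
\]
If $s=0$, any unit vector $u$ will do, and likewise for $v$ if $t=0$. Let $M$ act on the space $K$ with orthonormal basis $(\{e_i\}_{i\in F},u,v)$, and define
\[
E=M\oplus\mathbf 0\oplus\mathbf I\qquad\text{on}\qquad\ell^2(I)=K\oplus\big(\ell^2(I_0)\ominus u\big)\oplus\big(\ell^2(I_1)\ominus v\big).
\]
The last two summands are infinite dimensional, so $E$ has the required spectrum and multiplicities. For $i\in F$ we have $\langle Ee_i,e_i\rangle=d_i$ by the choice of $M$. For the other indices,
\begin{align*}
\langle Ee_i,e_i\rangle&=|\langle e_i,u\rangle|^2\langle Mu,u\rangle=s\,|\langle e_i,u\rangle|^2=d_i&&(i\in I_0),\\
\langle(\mathbf I-E)e_i,e_i\rangle&=|\langle e_i,v\rangle|^2\big(1-\langle Mv,v\rangle\big)=t\,|\langle e_i,v\rangle|^2=1-d_i&&(i\in I_1).
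\end{align*}
Hence $E$ has diagonal $\{d_i\}_{i\in I}$.
\end{proof}

Theorems \ref{necthm}, \ref{div}, and \ref{conv} together prove Theorem \ref{main}.

\begin{remark}\label{unc}
Countability of $I$ was used only in Theorem \ref{div}, and it is removed much as in \cite[Section 2]{bjc}. Take a maximal family of disjoint countable subsets of $I$ on each of which $\sum d_i(1-d_i)$ diverges. The sum over the remaining indices converges, so only countably many of them have $0<d_i<1$. Add these to one member of the family. Now take the direct sum of the operators given by the countable case and of the $1\times1$ blocks $[d_i]\in\{[0],[1]\}$ for the indices still left.
\end{remark}

\begin{remark}
The case $n=0$ yields Kadison's theorem in full: a sequence in $[0,1]$ is a diagonal of a projection if and only if $C(1/2)+D(1/2)=\infty$, or this sum is finite and $C(1/2)-D(1/2)\in\Z$. Indeed, the hypothesis $\sum d_i=\sum(1-d_i)=\infty$ can be arranged by appending infinitely many zeros and ones, which changes neither $C$ nor $D$. It also does not affect whether the sequence is a diagonal of a projection, because a basis vector with diagonal entry $0$ or $1$ is an eigenvector and splits off.
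\end{remark}

We close by showing how the last construction accounts for an example from \cite[Section 3]{bj}, in which the spectrum and the diagonal do not determine the multiplicities.

\begin{ex}
Let $\{d_i\}=\{\dots,\frac1{16},\frac18,\frac14,\frac12,\frac34,\frac78,\frac{15}{16},\dots\}$, and let $F$ consist of the index of the entry $\frac12$. Then $s=t=\frac12$ and $x=(\frac12,\frac12,\frac12)$. This is the diagonal of
\[
M=\begin{bmatrix}1/2&0&0\\0&1/2&c\\0&c&1/2\end{bmatrix},
\]
which has eigenvalues $\frac12$ and $\frac12\pm c$. For both $c=0$ and $c=\frac12$, the operator $E=M\oplus\mathbf 0\oplus\mathbf I$ has diagonal $\{d_i\}$ and spectrum $\{0,\frac12,1\}$. The eigenvalue $\frac12$ has multiplicity $3$ in the first case and $1$ in the second.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ar}
M. Argerami,
{\it Majorisation and the Carpenter's theorem},
Integral Equations Operator Theory {\bf 82} (2015), 33--49.

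\bibitem{a}
W. Arveson,
{\it Diagonals of normal operators with finite spectrum},
Proc. Natl. Acad. Sci. USA {\bf 104} (2007), 1152--1158.

\bibitem{bjf}
M. Bownik, J. Jasper,
{\it Characterization of sequences of frame norms},
J. Reine Angew. Math. {\bf 654} (2011), 219--244.

\bibitem{bjc}
M. Bownik, J. Jasper,
{\it Constructive proof of the Carpenter's theorem},
Canad. Math. Bull. {\bf 57} (2014), 463--476.

\bibitem{bjm}
M. Bownik, J. Jasper,
{\it The Schur-Horn theorem for operators with finite spectrum},
Trans. Amer. Math. Soc. {\bf 367} (2015), 5099--5140.

\bibitem{bj}
M. Bownik, J. Jasper,
{\it Diagonals of self-adjoint operators with finite spectrum},
Bull. Pol. Acad. Sci. Math. {\bf 63} (2015), 249--260; arXiv:1302.5106.

\bibitem{bj2}
M. Bownik, J. Jasper,
{\it Diagonals of self-adjoint operators II: non-compact operators},
arXiv:2304.14468.

\bibitem{cfmwz}
P. Casazza, M. Fickus, D. Mixon, Y. Wang, Z. Zhou,
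{\it Constructing tight fusion frames},
Appl. Comput. Harmon. Anal. {\bf 30} (2011), 175--187.

\bibitem{horn}
A. Horn,
{\it Doubly stochastic matrices and the diagonal of a rotation matrix},
Amer. J. Math. {\bf 76} (1954), 620--630.

\bibitem{jj}
J. Jasper,
{\it The Schur-Horn theorem for operators with three point spectrum},
J. Funct. Anal. {\bf 265} (2013), 1494--1521.

\bibitem{k1}
R. Kadison,
{\it The Pythagorean theorem. I. The finite case},
Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 4178--4184.

\bibitem{k2}
R. Kadison,
{\it The Pythagorean theorem. II. The infinite discrete case},
Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 5217--5222.

\bibitem{kl}
V. Kaftal, J. Loreaux,
{\it Kadison's Pythagorean theorem and essential codimension},
Integral Equations Operator Theory {\bf 87} (2017), 565--580.

\bibitem{lw}
J. Loreaux, G. Weiss,
{\it On diagonals of operators: selfadjoint, normal and other classes},
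arXiv:1905.09987.

\bibitem{moa}
A. W. Marshall, I. Olkin, B. C. Arnold,
{\it Inequalities: theory of majorization and its applications},
second edition, Springer, New York, 2011.

\bibitem{mt}
V. M\"uller, Y. Tomilov,
{\it Diagonals of operators and Blaschke's enigma},
Trans. Amer. Math. Soc. {\bf 372} (2019), 3565--3595.

\bibitem{schur}
I. Schur,
{\it \"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie},
Sitzungsber. Berl. Math. Ges. {\bf 22} (1923), 9--20.

\end{thebibliography}

\end{document}
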